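\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Kh}{\mathsf{Kh}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\LTS}{\ensuremath{\mathrm{LTS}}}
\newcommand{\ULTS}{\ensuremath{\mathrm{LTS}^{\mathrm{U}}}}
\newcommand{\ts}[1]{[\![#1]\!]}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sU}{\mathrm{size}_{\mathrm{U}}}
\newcommand{\sL}{\mathrm{size}_{\mathrm{L}}}
\renewcommand{\emptyset}{\varnothing}

\title{Knowing How with Few States and Few Actions}
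\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability for the logic of \emph{knowing how} is NP-complete, both under the uncertainty-based semantics and under the semantics of linear plans. The known proofs give models of polynomial size and use an infinite supply of actions. We determine the optimal size of the models, and the complexity for every set of actions. First, a satisfiable formula with $k$ modal subformulas has an uncertainty-based model with at most $\lfloor (k+1)^2/4\rfloor+1$ states, and this is optimal for every $k$. For linear plans we also find the exact optimum, which is $k^2-k\log_2k-\frac k2\log_2\log_2k+O(k)$. Second, two actions give the same logic as infinitely many, at a cost of at most $8k+5$ additional states. Finally, with one action, satisfiability is undecidable under both semantics. It is $\Sigma^0_1$-complete, so the validities have no recursive axiomatization.
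\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}

Logics of \emph{knowing how} describe the goals that an agent is able to guarantee. In the proposal of Wang~\cite{W15,W18}, formulas are evaluated on labeled transition systems (\LTS s). The formula $\Kh(\psi,\varphi)$ is true when some linear plan, that is, some finite sequence of actions, never aborts when started at a $\psi$-state and always ends at a $\varphi$-state. Areces, Fervari, Saravia and Vel\'azquez-Quesada~\cite{AFSV21,AFSV23} gave each agent an indistinguishability relation over the plans she is aware of. In the resulting \emph{uncertainty-based} models (\ULTS s), a whole class of indistinguishable plans has to succeed. They axiomatized this logic, proved a polynomial-size model property, and concluded that satisfiability is NP-complete. They asked for the complexity over \LTS s, which was recently shown to be NP-complete too~\cite{ABCCDF26}.

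These results leave two questions about the resources that a model needs. The first concerns states. What is the best possible small model theorem, and is it the same for the two semantics?

The second concerns actions. The constructions just mentioned spend a fresh action on each true $\Kh$-formula, and so they need the set $\Act$ of actions to be infinite. This is an explicit hypothesis in~\cite{AFSV23}. However, the original definition in~\cite{W15} allows any countable non-empty set, and an agent usually has a fixed finite repertoire. Since the language does not name actions, one may expect the choice of $\Act$ to be irrelevant. But coding an action by a word creates intermediate states, and $\Kh$ is global, so plans must also succeed when they are started at those states. We will see that the expectation is right for two actions and wrong for one.

\paragraph{Our contributions.} We answer both questions for both semantics. Below, $k$ is the number of distinct modal subformulas of a formula.
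\begin{enumerate}
\item Over \ULTS s, the number of states needed in the worst case to satisfy a formula is exactly $\lfloor (k+1)^2/4\rfloor+1$ (Theorem~\ref{th:U}).
\item Over \LTS s, we also determine this number for every $k$ (Theorem~\ref{th:L}). It is
\[
k^2-k\log_2k-\tfrac k2\log_2\log_2k+O(k),
\]
which is asymptotically four times larger.
\item The hypothesis that $\Act$ is infinite can be weakened to $|\Act|\ge2$. Strong completeness and NP-completeness are preserved, and the optimal bounds increase by at most $8k+5$ (Theorem~\ref{th:two}).
\item It cannot be weakened further. For $|\Act|=1$, satisfiability is $\Sigma^0_1$-complete, already for conjunctions of formulas $\Kh(\psi,\varphi)$ with $\psi$ and $\varphi$ propositional. There is no recursive axiomatization and no computable bound on the size of models (Theorem~\ref{th:one}).
\end{enumerate}

\paragraph{Outline of the article.} Section~\ref{sec:review} discusses earlier work, and Section~\ref{sec:logics} presents the two logics. The optimal bounds are proved in Section~\ref{sec:small}. Sections~\ref{sec:two} and~\ref{sec:one} deal with two actions and with one action, respectively. Section~\ref{sec:final} lists some remaining questions.

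%-------------------------------------------------------------------
\section{A brief review of earlier work}\label{sec:review}

Strongly complete axiom systems are given in~\cite{W15,W18} for \LTS s and in~\cite{AFSV21,AFSV23} for \ULTS s. The latter papers obtain small models by selecting states from a canonical model. For \LTS s, a $\Sigma^{\mathrm P}_2$ upper bound for satisfiability was proved in~\cite{ACCFS23}. It was improved to NP in~\cite{ABCCDF26}, by a translation into S5 that also gives polynomial-size models. Model checking over \LTS s is PSpace-complete~\cite{DF23}.

We take two ideas from these works. One is to witness $\Kh(\psi,\varphi)$ by an action that joins every $\psi$-state to every $\varphi$-state~\cite{W18,AFSV23}. The other is to reduce satisfiability over \LTS s to the absence of certain chains of inclusions~\cite{ACCFS23,ABCCDF26}. Our Lemma~\ref{lem:real} restates them. The translation of~\cite{ABCCDF26} has cubically many existential subformulas in each disjunct, but only quadratically many are distinct. Thus an upper bound of order $k^2$ for infinite $\Act$ is implicit there. What Section~\ref{sec:small} adds is the exact value, with matching lower bounds. Its computation uses a theorem of Shearer and Kleitman~\cite{SK79}.

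We know of no earlier study of satisfiability for these logics over a fixed finite set of actions. Our undecidability proof starts from the periodic domino problem of Gurevich and Koryakov~\cite{GK72}. Constraints on translates of sets also lead to undecidability in the work of Greenfeld and Tao~\cite{GT23}, where the translations are part of the input. Here each constraint has its own unknown translation, and the main difficulty is to make these unknowns cooperate.

%-------------------------------------------------------------------
\section{Two logics of knowing how}\label{sec:logics}

\paragraph{Syntax and semantics.} Fix a denumerable set $\Prop$ of propositional symbols and a finite non-empty set $\Agt$ of agents. The set $\Act$ of actions is non-empty, and either finite or denumerable. The following definitions are those of~\cite{W15,AFSV23}.

\begin{definition}
Formulas are given by
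$\varphi::=\mathsf p\mid\neg\varphi\mid\varphi\vee\varphi\mid\Kh_i(\varphi,\varphi)$,
with $\mathsf p\in\Prop$ and $i\in\Agt$. The \emph{modal subformulas} of $\varphi$ are its distinct subformulas of the form $\Kh_i(\psi,\chi)$.
\end{definition}

\begin{definition}[Models]
An \LTS{} over $\Act$ is a tuple $\langle W,R,V\rangle$ with $W\ne\emptyset$, a relation $R_a\subseteq W\times W$ for each $a\in\Act$, and $V:W\to2^{\Prop}$. An \ULTS{} has in addition, for each agent $i$, a non-empty family $S_i$ of pairwise disjoint non-empty subsets of $\Act^*$, called \emph{classes}.
\end{definition}

In~\cite{AFSV23} some $R_a$ may be undefined, which has the same effect as being empty. For a \emph{plan} $\sigma=a_1\cdots a_n\in\Act^*$, let $R_\sigma$ be the composition of $R_{a_1},\dots,R_{a_n}$ in this order. For the empty plan $\epsilon$ it is the identity. The plan $\sigma$ is \emph{strongly executable} at $u$ if, for every $t<n$, each state in $R_{a_1\cdots a_t}(u)$ has an $a_{t+1}$-successor. Let $\SE(\sigma)$ be the set of such states $u$. For $U,T\subseteq W$, write
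\[
U\go{\sigma}T\qquad\text{iff}\qquad U\subseteq\SE(\sigma)\text{ and }R_\sigma(U)\subseteq T .
\]

\begin{definition}[Truth]
In an \ULTS, write $U\Rightarrow_iT$ if there is $\pi\in S_i$ such that $U\go\sigma T$ for all $\sigma\in\pi$. In an \LTS{} there is a single agent $i$, and $U\Rightarrow_iT$ means that $U\go\sigma T$ for some $\sigma\in\Act^*$. In both cases, atoms and Boolean connectives are interpreted as usual, and
\[
\M,w\models\Kh_i(\psi,\chi)\qquad\text{iff}\qquad\ts\psi^\M\Rightarrow_i\ts\chi^\M,
\]
where $\ts\psi^\M$ is the set of states at which $\psi$ holds. The class $\pi$, or the plan $\sigma$, is called a \emph{witness}.
\end{definition}

Statements about \emph{models} apply to each of the two semantics. We drop the subscript when only one agent is involved.

\paragraph{Basic properties.} We use three immediate facts without mention. The relation $U\go\sigma T$ is preserved when $U$ shrinks or $T$ grows. If $U\go\sigma T$ and $U\neq\emptyset$, then $T\ne\emptyset$. Finally, $U\go{\sigma\tau}T$ holds iff $U\subseteq\SE(\sigma)$ and $R_\sigma(U)\go\tau T$. In particular, $\A\varphi:=\Kh(\neg\varphi,\bot)$ says that $\varphi$ holds at every state. The next lemma follows by induction on formulas.

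\begin{lemma}\label{lem:transfer}
Let $\M$ and $\M'$ be models, possibly over different sets of actions, and let $f:W'\to W$ satisfy $V'=V\circ f$. Let $\Sigma$ be a set of formulas closed under subformulas. Suppose that, for each $\Kh_i(\psi,\chi)\in\Sigma$,
\[
\ts\psi^\M\Rightarrow_i\ts\chi^\M\text{ in }\M
\qquad\text{iff}\qquad
f^{-1}\ts\psi^\M\Rightarrow_if^{-1}\ts\chi^\M\text{ in }\M'.
\]
Then $\ts\xi^{\M'}=f^{-1}\ts\xi^\M$ for every $\xi\in\Sigma$.
\end{lemma}

%-------------------------------------------------------------------
\section{Optimal small models}\label{sec:small}

In this section we compute the following two functions.

\begin{definition}
Let $\Act$ be denumerable. Then $\sU(k)$ is the least number such that every formula that has at most $k$ modal subformulas and is satisfiable in an \ULTS{} is satisfiable in one with at most that many states. The number $\sL(k)$ is defined in the same way for \LTS s.
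\end{definition}

\subsection{Diagrams}

We start by separating the truth sets of a model from its transitions.

\begin{definition}[Diagram]
A \emph{diagram} on a non-empty set $X$ consists of finitely many pairs $(A_j,B_j)_{j\in P}$ and $(C_m,D_m)_{m\in Q}$ of subsets of $X$, each index being assigned to an agent. The $B_j$ and $C_m$ are its \emph{left sets}, and the $A_j$ and $D_m$ are its \emph{right sets}. Its \emph{restriction} to $Y\subseteq X$ is obtained by intersecting all sets with $Y$.

A model \emph{realizes} the diagram through a surjection $f$ from its states onto $X$ if $f^{-1}A_j\Rightarrow_if^{-1}B_j$ holds for all $j\in P$, and $f^{-1}C_m\Rightarrow_if^{-1}D_m$ fails for all $m\in Q$. In each case, $i$ is the agent of the index.
\end{definition}

The \emph{diagram of $\varphi$ in $\M$} has a pair $(\ts\psi^\M,\ts\chi^\M)$, assigned to $i$, for each modal subformula $\Kh_i(\psi,\chi)$. The true subformulas are indexed by $P$ and the false ones by $Q$. Lemma~\ref{lem:transfer} gives the following.
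\begin{quote}
$(\ast)$ Let $\M,w\models\varphi$ and $w\in X\subseteq W$. If a model realizes through $f$ the restriction to $X$ of the diagram of $\varphi$ in $\M$, then, with the valuation $V\circ f$, it satisfies $\varphi$ at some state.
\end{quote}

\begin{definition}[Consistency]
A \emph{chain} from $U$ to $T$ is a sequence $j_1,\dots,j_n$ in $P$ with
\[
U\subseteq A_{j_1},\qquad B_{j_t}\subseteq A_{j_{t+1}}\quad(1\le t<n),\qquad B_{j_n}\subseteq T .
\]
We allow $n=0$, in which case the condition is $U\subseteq T$. Consider these conditions.
\begin{itemize}
\item[(D)] For all $j\in P$, if $A_j\ne\emptyset$ then $B_j\ne\emptyset$.
\item[(U)] Each $C_m$ is non-empty. If $j\in P$ and $m\in Q$ have the same agent, then $C_m\not\subseteq A_j$ or $B_j\not\subseteq D_m$.
\item[(L)] There is no $m\in Q$ with a chain from $C_m$ to $D_m$.
\end{itemize}
A diagram is \emph{consistent} for \ULTS s if it satisfies (D) and (U), and for \LTS s if it satisfies (D) and (L).
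\end{definition}

Note that (L) also implies $C_m\neq\emptyset$.

\begin{lemma}[cf.\ \cite{AFSV23,ABCCDF26}]\label{lem:real}
A diagram that is realized by a model, over any set of actions, is consistent. Conversely, if $|\Act|>|P|$, a consistent diagram on $X$ is realized through the identity by a model with domain $X$.
\end{lemma}
\begin{proof}
The first claim follows from the basic properties of $\go\sigma$. For (L), concatenate the witnesses along a chain. For (U), note that $\emptyset\Rightarrow_iT$ always holds, because $S_i\ne\emptyset$.

For the converse, take distinct actions $a_j$ ($j\in P$) and $a_*$. Put $R_{a_j}=A_j\times B_j$, and let all other relations be empty. In the \ULTS{} case, let $S_i$ consist of $\{a_*\}$ and of the $\{a_j\}$ with $j$ assigned to $i$. By (D), $A_j\go{a_j}B_j$. If $a_j$ is strongly executable on a non-empty set $U$, then $U\subseteq A_j$ and $R_{a_j}(U)=B_j\ne\emptyset$. So a witness for $(C_m,D_m)$ would contradict (U) or (L), respectively.
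\end{proof}

The lower bounds will come from diagrams with no dispensable point. Call a consistent diagram on a finite set $X$ \emph{critical} if there is $x_0\in X$ such that no restriction to a proper subset containing $x_0$ is consistent.

\begin{lemma}\label{lem:critical}
Given a critical diagram on $X$ with $k$ indices, there is a formula with at most $k$ modal subformulas that is satisfiable over denumerable $\Act$, and whose models over any set of actions have at least $|X|$ states.
\end{lemma}
\begin{proof}
Take satisfiable propositional formulas $\theta_x$ ($x\in X$) such that every valuation satisfies exactly one of them, and put $\theta_U=\bigvee_{x\in U}\theta_x$. With the appropriate agents as subscripts, consider
\[
\theta_{x_0}\wedge\bigwedge_{j\in P}\Kh(\theta_{A_j},\theta_{B_j})\wedge\bigwedge_{m\in Q}\neg\Kh(\theta_{C_m},\theta_{D_m}).
\]
This formula is satisfiable by Lemma~\ref{lem:real}. In any of its models, send each state to the unique $x$ such that $\theta_x$ holds there. The image $Y$ of this map contains $x_0$, and the model realizes the restriction to $Y$. So this restriction is consistent, and $Y=X$.
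\end{proof}

A \emph{requirement} is a formal pair $(U,T)$, where $U$ is the name of a left set and $T$ is either the name of a right set or the symbol $\emptyset$. A point of a diagram \emph{meets} the requirement if it lies in $U\setminus T$.

\begin{definition}[Free diagram]
Let $E$ be a set of requirements. Its \emph{free diagram} has one agent and domain $X=\{x_0\}\cup E$. The left set $U$ consists of the members of $E$ with first component $U$. The right set $T$ consists of all of $X$ except the members of $E$ with second component $T$.
\end{definition}

In a free diagram, $x_0$ lies in every right set. Moreover, for a left set $U$, a right set $T$ and $Y\subseteq X$,
\begin{equation}\label{eq:free}
U\cap Y\subseteq T\cap Y\qquad\text{iff}\qquad(U,T)\notin Y .
\end{equation}

\subsection{Uncertainty-based models}

\begin{theorem}\label{th:U}
For every $k\geq0$, $\sU(k)=\lfloor(k+1)^2/4\rfloor+1$.
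\end{theorem}
\begin{proof}
$(\le)$ Let $\M,w\models\varphi$, and take the diagram of $\varphi$ in $\M$. Select $w$. For each $j\in P$ and $m\in Q$ with the same agent, select a state in $C_m\setminus A_j$ or in $B_j\setminus D_m$. Then select a state in each non-empty left set that contains no selected state yet. The restriction to the selected states is consistent. By Lemma~\ref{lem:real} and $(\ast)$, they form the domain of a model of $\varphi$.

Suppose that agent $i$ has $p_i$ indices in $P$ and $q_i$ in $Q$. The state selected for $j$ and $m$ lies in $C_m\cup B_j$. Hence, for this agent, the last step cannot involve both some $B_j$ and some $C_m$. So the agent contributes at most
\[
p_iq_i+\max(p_i,q_i)\le\lfloor(p_i+q_i+1)^2/4\rfloor
\]
states. The function $n\mapsto\lfloor(n+1)^2/4\rfloor$ vanishes at $0$ and has non-decreasing increments, so it is superadditive. Summing over the agents gives the bound.

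$(\ge)$ Let $|P|=\lceil k/2\rceil$ and $|Q|=\lfloor k/2\rfloor$. Let $E$ consist of all $(C_m,A_j)$ and all $(B_j,\emptyset)$. Its free diagram is consistent. A consistent restriction that contains $x_0$ must contain each $(B_j,\emptyset)$, by (D). It must contain each $(C_m,A_j)$, by (U) and \eqref{eq:free}. So the diagram is critical. It has $1+|P|(|Q|+1)=1+\lfloor(k+1)^2/4\rfloor$ points, and Lemma~\ref{lem:critical} applies.
\end{proof}

\subsection{Linear plans}

Over \LTS s plans compose, so we may also need states that separate $B_j$ from $A_{j'}$. Which pairs need one is governed by a family of subsets of $Q$.

\begin{definition}
For a family $F=(F_j)_{j\in P}$ of subsets of $Q$, let $E(F)$ consist of the following requirements:
\begin{enumerate}
\item $(C_m,D_m)$, for each $m\in Q$;
\item $(C_m,A_j)$ if $m\notin F_j$, and $(B_j,D_m)$ if $m\in F_j$;
\item $(B_j,A_{j'})$ if $F_j\not\subseteq F_{j'}$;
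\item $(B_j,\emptyset)$ if $F_j=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:F}
A diagram satisfies \textup{(L)} iff, for some $F$, all requirements of types 1--3 in $E(F)$ are met.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $F_j$ be the set of those $m$ with a chain from $C_m$ to $A_j$. Considering empty chains, we get $C_m\not\subseteq D_m$, and $C_m\not\subseteq A_j$ for $m\notin F_j$. If $m\in F_j$ and $B_j\subseteq T$, then appending $j$ gives a chain from $C_m$ to $T$. Hence $B_j\not\subseteq D_m$, and $B_j\not\subseteq A_{j'}$ whenever $m\notin F_{j'}$.

$(\Leftarrow)$ A chain $j_1,\dots,j_n$ from $C_m$ to $D_m$ is non-empty, by type 1. By types 2 and 3, $m\in F_{j_1}\subseteq\dots\subseteq F_{j_n}$. Then $B_{j_n}\not\subseteq D_m$ by type 2, a contradiction.
\end{proof}

\begin{proposition}\label{prop:max}
$\sL(k)$ is the maximum of $1+|E(F)|$ over all $P$, $Q$ and $F$ with $|P|+|Q|=k$.
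\end{proposition}
\begin{proof}
$(\le)$ The maximum increases with $k$, since adding an index to $P$ only adds requirements. Let $\M,w\models\varphi$, and apply Lemma~\ref{lem:F} to the diagram of $\varphi$ in $\M$. Select $w$ and one state meeting each requirement in $E(F)$, omitting $(B_j,\emptyset)$ if $B_j$ is empty. The restriction to these states satisfies (L), by Lemma~\ref{lem:F}. It satisfies (D), because each non-empty $B_j$ contains a state selected for type 2 or type 4. Now use Lemma~\ref{lem:real} and $(\ast)$.

$(\ge)$ By Lemma~\ref{lem:critical}, it suffices to show that the free diagram of $E(F)$ is critical. It satisfies (L) by Lemma~\ref{lem:F}, and all its $B_j$ are non-empty. Suppose that $Y$ contains $x_0$ and omits a requirement in $E(F)$. We use \eqref{eq:free} to show that the restriction to $Y$ is inconsistent.
\begin{itemize}
\item If $(C_m,D_m)$ is omitted, the empty sequence is a chain from $C_m$ to $D_m$.
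\item If the requirement of type 2 for $j$ and $m$ is omitted, then $Y$ contains neither $(C_m,A_j)$ nor $(B_j,D_m)$. So $j$ is such a chain.
\item If $(B_j,A_{j'})$ is omitted, take $m\in F_j\setminus F_{j'}$. Neither $(C_m,A_j)$ nor $(B_{j'},D_m)$ belongs to $E(F)$. So $j,j'$ is such a chain.
\item If $(B_j,\emptyset)$ is omitted, then $B_j\cap Y=\emptyset$ and $x_0\in A_j$. So (D) fails.\qedhere
\end{itemize}
\end{proof}

It remains to solve this extremal problem. Put $s_q=\binom q{\lfloor q/2\rfloor}$. Let $\beta(p,s)$ be the least value of $y_1^2+\dots+y_s^2$ over non-negative integers with sum $p$. It is attained when the $y_t$ differ by at most one, so
\begin{equation}\label{eq:inc}
\beta(n,s)-\beta(n-1,s)=2\lceil n/s\rceil-1 .
\end{equation}
We use the following theorem of Shearer and Kleitman~\cite{SK79} (see also~\cite[Section~4.1]{Sp17}). \emph{For $q\ge2$, the subsets of a $q$-element set admit two partitions, each into $s_q$ families totally ordered by inclusion, such that no two distinct subsets share a part in both partitions.} The next lemma is an integer version of the application they made of it.

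\begin{lemma}\label{lem:SK}
Let $F_1,\dots,F_p$ be subsets of a $q$-element set, with $q\ge2$. The number $c$ of ordered pairs $(j,j')$ with $F_j\subseteq F_{j'}$, including those with $j=j'$, is at least $\beta(p,s_q)$.
\end{lemma}
\begin{proof}
For each of the two partitions, at least $\beta(p,s_q)$ ordered pairs $(j,j')$ have $F_j$ and $F_{j'}$ in the same part. Add the two counts. A pair with $F_j=F_{j'}$ is counted twice, a pair with $F_j\subsetneq F_{j'}$ or $F_{j'}\subsetneq F_j$ at most once, and no other pair is counted. So the sum is at most $2c$.
\end{proof}

\begin{theorem}\label{th:L}
For $k=0,\dots,5$, the values of $\sL(k)$ are $1,2,4,6,9,14$. For $k\ge6$,
\[
\sL(k)=\max_{3\le q\le k-2}\bigl(k^2+1-q(k-1)-\beta(k-q,s_q)\bigr).
\]
Consequently, $\sL(k)=k^2-k\log_2k-\frac k2\log_2\log_2k+O(k)$.
\end{theorem}
\begin{proof}
Let $p=|P|$ and $q=|Q|=k-p$. Given $F$, let $c$ be as in Lemma~\ref{lem:SK}, and let $e$ be the number of indices $j$ with $F_j=\emptyset$. By Proposition~\ref{prop:max}, we have to maximize
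\[
1+|E(F)|=1+q+pq+(p^2-c)+e=k^2+1-q(k-1)-(c-e).
\]
For $q\ge2$, applying Lemma~\ref{lem:SK} to the non-empty $F_j$ gives
\begin{equation}\label{eq:ce}
c-e\ge e(p-1)+\beta(p-e,s_q).
\end{equation}

Suppose first that $q\ge3$ and $p\ge2$. For $s=s_q$ and $n\le p$, the increments \eqref{eq:inc} are at most $2\lceil p/3\rceil-1\le p-1$. So \eqref{eq:ce} gives $c-e\ge\beta(p,s_q)$. Equality holds when the $F_j$ are spread evenly over the subsets of size $\lfloor q/2\rfloor$. This yields the term for $q$ in the statement. The other cases are as follows.
\begin{itemize}
\item If $p=0$ or $q=0$, the value is $k+1$. If $p=1$, the maximum is $2k$.
\item If $q=1$, the value is $k+1+e(k-e)$, with maximum $k+1+\lfloor k^2/4\rfloor$.
\item If $q=2$, then $s_q=2$ and $\beta(p,2)=\lceil p^2/2\rceil$. The increments for $n\le p$ are at most $p-1$, except that the last one equals $p$ when $p$ is odd. So $c-e\ge\lfloor p^2/2\rfloor$. Equality holds when $e=p\bmod2$ and the other sets are spread evenly over the two singletons. The maximum is $1+\lceil k^2/2\rceil$.
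\end{itemize}
This gives the values for $k\le5$. For $k\ge6$, the listed cases give at most $1+\lceil k^2/2\rceil$. The term for $q=3$ is $4+3p+\lfloor2p^2/3\rfloor$ with $p=k-3$, and it is at least as large. Indeed, both equal $19$ for $p=3$, and the difference is at least $(p^2-16)/6\geq0$ for $p\ge4$. This proves the formula.

For the asymptotics, let $q_0$ be least with $s_{q_0}\ge k$. By Stirling's formula, $q_0=\log_2k+\frac12\log_2\log_2k+O(1)$, and we may assume $3\le q_0\le k/2$. Put $K=k^2+1-q_0(k-1)$. The term for $q_0$ is at least $K-k$, and the terms for $q\ge q_0$ are at most $K$. Now let $q=q_0-d$ with $d\ge1$. As $s_{n+1}\ge\frac32s_n$ for $n\geq1$, we have $s_q\le k(2/3)^{d-1}$. Hence
\[
\beta(k-q,s_q)\ge\frac{(k/2)^2}{s_q}\ge\frac k4\Bigl(\frac32\Bigr)^{d-1}\ge dk-O(k),
\]
uniformly in $d$. So these terms are at most $K+O(k)$, and $\sL(k)=K+O(k)$.
\end{proof}

\begin{remark}
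The quadratic order is also optimal in terms of the number of symbols of a formula. Put $\rho_i=\mathsf r_i\wedge\neg\mathsf r_{i-1}$ and $\kappa_i=\mathsf s_i\wedge\neg\mathsf s_{i-1}$, and consider
\[
\bigwedge_{i=1}^n\bigl(\A(\mathsf r_{i-1}\to\mathsf r_i)\wedge\A(\mathsf s_{i-1}\to\mathsf s_i)\wedge\Kh(\neg\rho_i,\mathsf t)\wedge\neg\Kh(\kappa_i,\mathsf t)\bigr).
\]
In any model the $n^2$ sets $\ts{\rho_i\wedge\kappa_j}$ are pairwise disjoint. They are non-empty, since $\ts{\kappa_j}\subseteq\ts{\neg\rho_i}$ would imply $\Kh(\kappa_j,\mathsf t)$. By Lemma~\ref{lem:real}, the formula is satisfiable under both semantics, on an $n\times n$ grid of $\neg\mathsf t$-states together with one state satisfying only $\mathsf t$.
\end{remark}

%-------------------------------------------------------------------
\section{Two actions}\label{sec:two}

We now show that two actions $a$ and $b$ are enough. We first treat arbitrary sets of formulas, and then the size of models.

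\subsection{Completeness via coding}

The following argument uses a standard device, namely a code whose words cannot overlap.

\begin{proposition}\label{prop:code}
Let $|\Act|\ge2$. A set of formulas is satisfiable over $\Act$ iff it is satisfiable over a denumerable set of actions.
\end{proposition}
\begin{proof}
Adding actions with empty relations does not affect truth. So it suffices to turn a model $\M$ over $\{a_0,a_1,\dots\}$ into one over $\{a,b\}$.

Let $v_n=a(ab)^{n+1}b$. In $v_n$, the factor $aa$ occurs only at the beginning, and $bb$ only at the end. Hence a word ends with at most one $v_n$. Also, if $\tau$ is a non-empty proper prefix of some $v_n$, then no word $\eta\tau$ ends with a code word, since it does not end with $bb$.

Let $\M'$ have domain $W\times\{a,b\}^*$ and valuation $V\circ f$, where $f$ is the first projection. For $x\in\{a,b\}$, the $x$-successors of $(w,\eta)$ are as follows. If $\eta x$ ends with $v_n$, they are the $(w',\eta x)$ with $w'\in R_{a_n}(w)$. If $\eta x$ ends with no code word, the only one is $(w,\eta x)$.

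From any state, executing $v_n$ has the effect of $a_n$ on the first component. So, if $\bar\sigma$ results from $\sigma$ by replacing each $a_n$ with $v_n$, then
\[
U\go\sigma T\text{ in }\M\qquad\text{iff}\qquad f^{-1}U\go{\bar\sigma}f^{-1}T\text{ in }\M'.
\]
In the \ULTS{} case, define $S'_i$ by applying the injective map $\sigma\mapsto\bar\sigma$ to each class. In the \LTS{} case we must also consider an arbitrary word $\tau$ with $f^{-1}U\go\tau f^{-1}T$. Starting it from $U\times\{\epsilon\}$ shows that $U\go\sigma T$, where $\sigma$ lists in order the actions whose code words occur in $\tau$. In both cases, Lemma~\ref{lem:transfer} applies to the set of all formulas.
\end{proof}

\subsection{Small models via shared counters}

The construction above attaches a memory to every state. Even with a finite memory, it would multiply the size of the model. To keep the bounds of Section~\ref{sec:small}, we let all states share a few counters.

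Fix a consistent diagram on a finite set $X$, with at most $k$ indices. If $B_j=\emptyset$ then $A_j=\emptyset$, and the condition for $j$ holds in every model. We discard such indices and write $P=\{1,\dots,p\}$. All left sets are now non-empty. Choose a non-empty $Z\subseteq X$ with $|Z|\le2k+1$ that intersects every left set, as well as the complement of every right set other than $X$. Fix $z_0\in Z$.

\begin{definition}[Two-action model]
The states are the points of $X$, a \emph{copy} $z'$ and a \emph{guard} $g_z$ for each $z\in Z$, states $c_t,d_t,e_t$ for $0\le t\le p$, and states $o_t$ for $1\le t\le p$. Put $Z'=\{z'\mid z\in Z\}$ and $B_t^+=B_t\cup\{g_z\mid z\in Z\cap B_t\}$. The transitions are given in Table~\ref{tab:two}.

The map $f$ is the identity on $X$. It sends $z'$ and $g_z$ to $z$, each $d_j$ with $j\geq1$ to a point of $B_j$, and all other states to $z_0$. For $j\in P$, let
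\[
u_j=b^{p+1}\,a\,b^j\,a\,a\,b^j .
\]
In the \ULTS{} case, $S_i$ consists of $\{aa\}$ and of the $\{u_j\}$ with $j$ assigned to $i$.
\end{definition}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
State & $a$-successors & $b$-successor\\
\midrule
$x\in X$ & $\{d_0\}\cup\{c_j\mid j\in P,\ x\notin A_j\}$ & $x$\\
$g_z$ & $\{e_0\}\cup Z'$ & $g_z$\\
$z'$ & $\{d_0\}$ & $z$\\
$c_0$ & $\emptyset$ & $d_0$\\
$c_t$, $t\ge1$ & $\{d_0\}$ & $c_{t-1}$\\
$d_t$ & $\{d_0\}$ & $d_{\min(t+1,p)}$\\
$e_t$ & $\emptyset$ if $t=0$; \ $\{o_t\}\cup Z'$ if $t\geq1$ & $e_{t+1}$ if $t<p$; \ $g_{z_0}$ if $t=p$\\
$o_t$ & $B_t^+$ & $g_{z_0}$\\
\bottomrule
\end{tabular}
\caption{Transitions of the two-action model.}\label{tab:two}
\end{table}

In $u_j$, the first block of $b$'s resets the counters. During the second block, the states $c_t$ test the precondition $A_j$, while the states $e_t$ record $j$. The last block brings the auxiliary executions to $d_j$. The copies in $Z'$ ensure that an unfinished plan achieves nothing.

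\begin{proposition}\label{prop:gadget}
The two-action model realizes the diagram through $f$, and it has at most $|X|+8k+5$ states.
\end{proposition}
\begin{proof}
There are $2|Z|+4p+3\le8k+5$ new states.

\emph{Indices in $P$.} Let $\mathbf g$ be the set of guards, $\mathbf c=\{c_1,\dots,c_p\}$ and $\mathbf d=\{d_0,\dots,d_p\}$. Table~\ref{tab:two} gives
\begin{align*}
f^{-1}A_j&\go{b^{p+1}}A_j\cup\mathbf g\cup\mathbf d
\go{a}\{d_0,e_0\}\cup Z'\cup(\mathbf c\setminus\{c_j\})\\
&\go{b^j}\mathbf d\cup\{e_j\}\cup Z\cup\mathbf c
\go{a}\{d_0,o_j\}\cup Z'\cup\mathbf c\\
&\go{a}\{d_0\}\cup B_j^+
\go{b^j}\{d_j\}\cup B_j^+\subseteq f^{-1}B_j .
\end{align*}
So $u_j$ provides the required witness.

\emph{Indices in $Q$.} Say that a set $Y$ of states \emph{carries} $U\subseteq X$ if it includes $U$ and contains a guard. Since $Z$ intersects $C_m$, the set $f^{-1}C_m$ carries $C_m$. Whenever $Y$ carries $U$ and $0\le t\le p$, the following hold.
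\begin{enumerate}
\item[(i)] $R_b(Y)$ carries $U$, and $R_{ab^{p+1}}(Y)$ carries $Z$.
\item[(ii)] $R_{ab^t}(Y)$ contains $e_t$ and includes $Z$ or $Z'$. If $t\ge1$ and $U\not\subseteq A_t$, it also contains $c_0$.
\item[(iii)] If $Y\subseteq\SE(ab^ta)$, then $t\ge1$ and $U\subseteq A_t$, by (ii). In this case $R_{ab^ta}(Y)\supseteq Z'\cup\{o_t\}$. Hence $R_{ab^tab}(Y)$ carries $Z$, and $R_{ab^taa}(Y)$ carries $B_t$.
\end{enumerate}

Consider the \ULTS{} case. By (iii), $aa$ is not strongly executable on all of $f^{-1}C_m$. By (i) and (iii), $f^{-1}C_m\go{u_j}f^{-1}D_m$ implies $C_m\subseteq A_j$ and $B_j\subseteq D_m$. So, by (U), the agent of $m$ has no witness.

Consider the \LTS{} case. By (L), it suffices to prove this claim: if $Y$ carries $U$ and $Y\go\sigma f^{-1}D_m$, then there is a chain from $U$ to $D_m$. Note that a right set that includes $Z$ equals $X$. Hence a chain from $Z$ to $D_m$ is also a chain from $U$ to $D_m$. We use induction on the length of $\sigma$. The following cases, in which $0\le t\le p$, cover all words.
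\begin{itemize}
\item If $\sigma=\epsilon$, then $U\subseteq D_m$.
\item If $\sigma$ is $ab^t$ or $ab^ta$, then $Z\subseteq D_m$, by (ii) or (iii).
\item If $\sigma$ begins with $b$, use (i) and the induction hypothesis.
\item If $\sigma$ begins with $ab^{p+1}$ or $ab^tab$, then (i) or (iii), with the induction hypothesis, gives a chain from $Z$ to $D_m$.
\item If $\sigma$ begins with $ab^taa$, then $U\subseteq A_t$ by (iii), and the induction hypothesis gives a chain from $B_t$ to $D_m$. Prefix it with $t$.\qedhere
\end{itemize}
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{th:two}
Let $|\Act|\ge2$. The following hold for \ULTS s and for \LTS s over $\Act$.
\begin{enumerate}
\item Every axiom system that is sound and strongly complete over a denumerable set of actions is so over $\Act$.
\item Satisfiability is NP-complete.
\item A satisfiable formula with at most $k$ modal subformulas has a model with at most $\sU(k)+8k+5$ states, respectively $\sL(k)+8k+5$ states. Some such formula needs at least $\sU(k)$ states, respectively $\sL(k)$ states.
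\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:code}, the consequence relation and the set of satisfiable formulas are those of the denumerable case. This gives item 1 and, by the NP-completeness theorems of~\cite{AFSV23,ABCCDF26}, item 2. For the upper bounds in item 3, select states as in Theorem~\ref{th:U} and Proposition~\ref{prop:max}. Then apply Proposition~\ref{prop:gadget} and $(\ast)$, giving any further action the empty relation. For the lower bounds, the formulas of Lemma~\ref{lem:critical} are satisfiable over $\Act$ by Proposition~\ref{prop:code}.
\end{proof}

Item 1 applies to the systems of~\cite{W15} and~\cite{AFSV23}.\footnote{With several agents, $\Kh_i(\bot,\bot)$ should be counted among the axioms of~\cite{AFSV23}. Its derivation there unfolds $\A\neg\psi$ as $\Kh_i(\psi,\bot)$, whereas $\A$ is defined there by a disjunction over all agents.}

%-------------------------------------------------------------------
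\section{One action}\label{sec:one}

From now on, $\Act=\{a\}$. Any two plans commute, and this changes the logic. For instance, $\Kh(\top,\mathsf p)\wedge\Kh(\top,\neg\mathsf p)$ is satisfiable with two actions. With one it is not: if $a^m$ and $a^n$ worked for the two conjuncts, then $a^{m+n}$ would lead both to $\mathsf p$ and to $\neg\mathsf p$.

\subsection{Undecidability via tilings}

A \emph{domino system} $\Dom$ consists of tiles $1,\dots,r$ and two binary relations $H_1,H_2$ on them. Let $G$ be an abelian group with distinguished elements $v_1,v_2$. A \emph{tiling} of $(G,v_1,v_2)$ is a map $\lambda$ from $G$ to the tiles such that $(\lambda(z),\lambda(z+v_d))\in H_d$ for all $z\in G$ and $d\in\{1,2\}$. It is \emph{periodic} if $G=\ZZ_m\times\ZZ_n$ for some $m,n\geq1$, with $v_1=(1,0)$ and $v_2=(0,1)$. It is \emph{cyclic} if $G$ is a finite cyclic group, with arbitrary $v_1,v_2$.

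We use the theorem of Gurevich and Koryakov~\cite{GK72} (see also~\cite{BGG97}) in its standard form: \emph{deciding whether a domino system has a periodic tiling is $\Sigma^0_1$-complete.}

\begin{lemma}\label{lem:cyclic}
Deciding whether a domino system has a cyclic tiling is $\Sigma^0_1$-hard.
\end{lemma}
\begin{proof}
Given $\Dom$, let $\Dom'$ have the tiles $(c,i)$, with $c$ a tile of $\Dom$ and $i\in\{0,1\}$ a tag. Put
\begin{align*}
H_1'&=\{((c,i),(c',0))\mid(c,c')\in H_1,\ i\in\{0,1\}\}\cup\{((c,0),(c,1))\mid 1\le c\le r\},\\
H_2'&=\{((c,i),(c',i))\mid(c,c')\in H_2,\ i\in\{0,1\}\}.
\end{align*}
If $\Dom$ has a periodic tiling, then by repetition it tiles some $\ZZ_n\times\ZZ_n$. Tag all columns with $0$, and insert after one of them a duplicate tagged with $1$. This is a tiling by $\Dom'$ of the cyclic group $\ZZ_{n+1}\times\ZZ_n$.

Conversely, a tiling $\lambda$ of $(\ZZ_n,v_1,v_2)$ by $\Dom'$ gives the periodic tiling $(x,y)\mapsto\lambda(xv_1+yv_2)$ of $\ZZ_n\times\ZZ_n$. Tags are constant on its columns, and each column tagged $1$ duplicates the preceding one, which is tagged $0$. Deleting the columns tagged $1$ leaves a periodic tiling by $\Dom$.
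\end{proof}

On a cycle $\ZZ_N$, the formula $\Kh(\psi,\chi)$ says that some translate of $\ts\psi$ is included in $\ts\chi$. A tiling requires $r$ such inclusions to hold with the \emph{same} translation, and the language cannot say this directly. The next lemma is our first means of obtaining a common translation.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $p$ be odd, and let $(P_t)_{t\in\ZZ_p}$ be pairwise disjoint subsets of $\ZZ_N$. Suppose that $P_{s+1}\cup P_{t+1}$ is a translate of $P_s\cup P_t$ for all $s,t\in\ZZ_p$, including $s=t$. Then there is $g\in\ZZ_N$ such that $P_t+g=P_{t+1}$ for all $t$.
\end{lemma}
\begin{proof}
Choose $g$ with $P_0+g=P_1$. Let $\zeta$ be a character of $\ZZ_N$, and put $\alpha_t=\sum_{z\in P_t}\zeta(z)$. Translating a set multiplies its character sum by a number of modulus one. Hence $|\alpha_t|=|\alpha_{t+1}|$ and, by disjointness, $|\alpha_s+\alpha_t|=|\alpha_{s+1}+\alpha_{t+1}|$ for $s\ne t$. Viewing $\mathbb C$ as the Euclidean plane, we get $\langle\alpha_s,\alpha_t\rangle=\langle\alpha_{s+1},\alpha_{t+1}\rangle$ for all $s,t$.

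Therefore $\alpha_t\mapsto\alpha_{t+1}$ extends to a linear isometry $J$ of the real span of the $\alpha_t$. Since $J^p$ is the identity and $p$ is odd, $J$ has determinant $1$. So $J$ is the identity or a plane rotation, and in either case it is multiplication by some $\omega\in\mathbb C$. Thus $\alpha_t=\omega^t\alpha_0$. From $\zeta(g)\alpha_0=\alpha_1$ we obtain
\[
\zeta(g)\alpha_t=\omega^t\alpha_1=\alpha_{t+1}.
\]
As $\zeta$ was arbitrary, the indicator functions of $P_t+g$ and $P_{t+1}$ have the same Fourier transform. So the two sets are equal.
\end{proof}

We will call the index $t$ a \emph{phase}. To pass information between tiles, we use $p$ unknown translations, each of which advances the phase by one. Each tile sends a signal through all $p$ of them, in a cyclic order whose starting point depends on the tile. Different signals use a given translation at different phases, so they do not interfere. By commutativity, they all have the same total displacement. Two additional signals, numbered $0$ and $r+1$, force the translations to act correctly on phases.

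\begin{definition}
Let $\Dom$ have $r$ tiles, and put $p=2r+3$. Write $[n]$ for the residue of $n$ in $\{0,\dots,p-1\}$. We use propositional symbols $\mathsf h_t$ for $t\in\ZZ_p$, and $\mathsf t_c,\mathsf y^1_c,\mathsf y^2_c$ for each tile $c$. For $d\in\{1,2\}$, $0\le c\le r+1$ and $0\le t\le p$, define
\[
\gamma^d_{c,t}=
\begin{cases}
\mathsf h_{[t]}&\text{if }c\in\{0,r+1\},\\
\mathsf h_0\wedge\mathsf t_c&\text{if }1\le c\le r\text{ and }t=0,\\
\mathsf h_t\wedge\mathsf y^d_c&\text{if }1\le c\le r\text{ and }0<t<p,\\
\mathsf h_0\wedge\bigvee_{c':(c,c')\in H_d}\mathsf t_{c'}&\text{if }1\le c\le r\text{ and }t=p.
\end{cases}
\]
Let $\theta$ say that exactly one $\mathsf h_t$ and exactly one $\mathsf t_c$ hold. The single-agent formula $\Phi_\Dom$ is the conjunction of
\begin{align}
&\Kh(\neg\theta,\bot),\label{eq:c1}\\
&\Kh(\mathsf h_s\vee\mathsf h_t,\ \mathsf h_{s+1}\vee\mathsf h_{t+1})&&\text{for }s,t\in\ZZ_p,\label{eq:c2}\\
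&\Kh\Bigl(\bigvee_{c=0}^{r+1}\gamma^d_{c,[i+c]},\ \bigvee_{c=0}^{r+1}\gamma^d_{c,[i+c]+1}\Bigr)&&\text{for }d\in\{1,2\},\ i\in\ZZ_p.\label{eq:c3}
\end{align}
A \emph{cyclic solution} of $\Phi_\Dom$ is a valuation on some $\ZZ_N$, $N\geq1$, such that each conjunct $\Kh(\psi,\chi)$ has a \emph{shift} $n\in\ZZ_N$ with $\ts\psi+n\subseteq\ts\chi$.
\end{definition}

\begin{lemma}\label{lem:solution}
Under either semantics, $\Phi_\Dom$ is satisfiable over $\{a\}$ iff it has a cyclic solution.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Let $R_a$ be the successor function of $\ZZ_N$. In the \ULTS{} case, take all singletons $\{a^n\}$ as classes.

$(\Rightarrow)$ In a model of $\Phi_\Dom$, choose for each conjunct $\Kh(\psi,\chi)$ an exponent $n$ with $\ts\psi\go{a^n}\ts\chi$. In an \ULTS, any plan of a witnessing class will do. Let $L$ be the largest chosen exponent.

Every state satisfies exactly one $\mathsf h_t$. The plan chosen for \eqref{eq:c2} with $s=t$ leads from that state to $\mathsf h_{t+1}$-states, so it is not empty. Hence every state has a successor, and there is an infinite path $w_0,w_1,\dots$. Let $x_l$ be the valuation of $w_l$ restricted to the symbols of $\Phi_\Dom$.

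By the pigeonhole principle, there are $m\ge0$ and $N\ge1$ with $x_{m+l}=x_{m+N+l}$ for $0\le l\le L$. By induction, $x_{m+l}=x_{m+(l\bmod N)}$ for $0\le l\le N+L$. Give $z\in\{0,\dots,N-1\}$ the valuation $x_{m+z}$. Consider a conjunct $\Kh(\psi,\chi)$ with exponent $n$. If $z$ satisfies $\psi$, then $w_{m+z+n}$ satisfies $\chi$, and hence so does $(z+n)\bmod N$.
\end{proof}

\begin{proposition}\label{prop:reduction}
$\Phi_\Dom$ has a cyclic solution iff $\Dom$ has a cyclic tiling.
\end{proposition}
\begin{proof}
$(\Rightarrow)$ Take a cyclic solution on $\ZZ_N$. By \eqref{eq:c1}, each point $z$ has a unique tile and a unique phase $h(z)\in\ZZ_p$. Let $P_t=\ts{\mathsf h_t}$. By \eqref{eq:c2} with $s=t$, we have $|P_t|\le|P_{t+1}|$ for all $t\in\ZZ_p$. So all $P_t$ have the same non-zero size, and all inclusions given by \eqref{eq:c2} are equalities. Lemma~\ref{lem:rigid} provides $g$ with $h(z+g)=h(z)+1$ for all $z$.

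Fix $d$, and let $n_i$ be the shift of \eqref{eq:c3} for $d$ and $i$. We claim that
\begin{equation}\label{eq:sync}
h(z+n_i)=h(z)+1\qquad\text{for all }z .
\end{equation}
The number $\delta=[h(z+n_i)-h(z)-1]$ does not change when $g$ is added to $z$. So we may assume $h(z)=i$. The precondition of \eqref{eq:c3} holds at all points of phase $i$ or $i+r+1$. Its postcondition holds only at points of phases $i+1,\dots,i+r+2$. Applying this to $z$ gives $\delta\le r+1$. Applying it to $z+(r+1)g$ gives $[r+1+\delta]\le r+1$. Since $r+1+\delta\le2r+2<p$, it follows that $\delta=0$. This proves \eqref{eq:sync}.

Now suppose that $z$ satisfies $\gamma^d_{c,t}$, where $c$ is a tile and $t<p$. Put $i=t-c\in\ZZ_p$. Then $z+n_i$ satisfies the postcondition of \eqref{eq:c3}, and it has phase $t+1$ by \eqref{eq:sync}. The disjuncts of that postcondition have distinct phases, so $z+n_i$ satisfies $\gamma^d_{c,t+1}$.

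As $t$ runs from $0$ to $p-1$, the index $t-c$ runs through $\ZZ_p$. Put $v_d=\sum_{i\in\ZZ_p}n_i$, which does not depend on $c$. We have shown that, if $z$ has phase $0$ and tile $c$, then $z+v_d$ satisfies $\gamma^d_{c,p}$. That is, it has phase $0$ and a tile $c'$ with $(c,c')\in H_d$. Fix $z_0\in P_0$, and let $G$ be the subgroup of $\ZZ_N$ generated by $v_1$ and $v_2$. It is cyclic, and sending $z\in G$ to the tile of $z_0+z$ is a tiling of $(G,v_1,v_2)$.

$(\Leftarrow)$ Let $\lambda$ be a tiling of $(\ZZ_M,v_1,v_2)$, and put $N=pM$. For $z\in\ZZ_M$ and $0\le t<p$, give the point $pz+t$ of $\ZZ_N$ phase $t$ and tile $\lambda(z)$. Then \eqref{eq:c1} and \eqref{eq:c2} hold with shift $1$.

Fix $d$. Put $n_0=pv_d-(p-1)$, and $n_i=1$ for the other $i\in\ZZ_p$. These shifts are congruent to $1$ modulo $p$, and their sum is $pv_d$. For a tile $c$ and $0\le t\le p$, let
\[
Y_{c,t}=\Bigl\{pz+\sum_{0\le s<t}n_{s-c}\ \Big|\ \lambda(z)=c\Bigr\}.
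\]
All points of $Y_{c,t}$ have phase $[t]$. Make $\mathsf y^d_c$ true exactly on $\bigcup_{0<t<p}Y_{c,t}$. For $t<p$ we then have $\ts{\gamma^d_{c,t}}=Y_{c,t}$ and $Y_{c,t}+n_{t-c}=Y_{c,t+1}$. Moreover, $Y_{c,p}=\{p(z+v_d)\mid\lambda(z)=c\}$ is included in $\ts{\gamma^d_{c,p}}$, because $\lambda$ is a tiling. So, for each tile $c$, the shift $n_i$ sends $\ts{\gamma^d_{c,[i+c]}}$ into $\ts{\gamma^d_{c,[i+c]+1}}$. It also does so for $c\in\{0,r+1\}$, since it advances the phase by one. Hence $n_i$ is a shift for \eqref{eq:c3}.
\end{proof}

\subsection{Finite models via filtration}

To locate the problem exactly, we show that finite models still suffice. The construction is the smallest filtration of modal logic~\cite{BRV01}.

\begin{proposition}\label{prop:fmp}
A formula that is satisfiable over $\{a\}$ has a model over $\{a\}$ with finitely many states. In the \ULTS{} case, each $S_i$ can be taken to be a finite family of finite classes.
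\end{proposition}
\begin{proof}
Let $\M,w\models\varphi$. In the \LTS{} case, choose a witness for each true modal subformula. In the \ULTS{} case, first shrink each $S_i$ as follows. Keep one arbitrary class, and one witness for each true modal subformula of agent $i$. Within each kept class, keep one arbitrary plan, and one failing plan for each false modal subformula of agent $i$. By Lemma~\ref{lem:transfer}, $\varphi$ is still true at $w$. In both cases, let $L\ge1$ bound the lengths of the plans chosen or kept.

For $\chi$ a subformula of $\varphi$ or $\top$, let $G_{n,\chi}$ be the set of states $u$ with $\{u\}\go{a^n}\ts\chi$. Then $G_{0,\chi}=\ts\chi$, and
\begin{equation}\label{eq:G}
u\in G_{n+1,\chi}\qquad\text{iff}\qquad\emptyset\ne R_a(u)\subseteq G_{n,\chi}.
\end{equation}
Identify two states if they belong to the same sets $G_{n,\chi}$ with $n\le L$, and write $\bar u$ for the equivalence class of $u$. The quotient is finite. Give it the relation $\{(\bar u,\bar v)\mid(u,v)\in R_a\}$, the inherited valuation of the symbols of $\varphi$, and the same $S_i$. As $G_{1,\top}$ is respected, $\bar u$ has a successor iff $u$ has one. Define $\bar G_{n,\chi}$ in the quotient in the same way as $G_{n,\chi}$, with target $\{\bar v\mid v\in\ts\chi\}$.

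We claim that $\bar u\in\bar G_{n,\chi}$ implies $u\in G_{n,\chi}$ for all $n$, and that the converse holds for $n\le L$. Both are clear for $n=0$. If $\bar u\in\bar G_{n+1,\chi}$, then $u$ has a successor, and each successor $v$ has $\bar v\in\bar G_{n,\chi}$. So $u\in G_{n+1,\chi}$, by induction and \eqref{eq:G}. Conversely, let $u\in G_{n+1,\chi}$ with $n<L$. Every state identified with $u$ is in $G_{n+1,\chi}$. So $\bar u$ has a successor, and each of its successors contains a state of $G_{n,\chi}$. By induction, $\bar u\in\bar G_{n+1,\chi}$.

Thus the chosen plans that succeed in $\M$ still succeed in the quotient, and every plan that fails in $\M$ still fails. By induction on subformulas, $\varphi$ holds at $\bar w$.
\end{proof}

\begin{theorem}\label{th:one}
Let $|\Act|=1$. Over \ULTS s and over \LTS s, satisfiability is $\Sigma^0_1$-complete. Hardness holds already for single-agent conjunctions of formulas $\Kh(\psi,\chi)$ with $\psi$ and $\chi$ propositional. The valid formulas are not recursively enumerable, and no computable function of a satisfiable formula bounds the number of states of its smallest model.
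\end{theorem}
\begin{proof}
Hardness follows from Lemmas~\ref{lem:cyclic} and~\ref{lem:solution} and Proposition~\ref{prop:reduction}. Truth is decidable in the finite models of Proposition~\ref{prop:fmp}. For \LTS s, this is because the sequence $(G_{n,\chi})_{n\ge0}$ can be computed by \eqref{eq:G} until it repeats. So satisfiability is in $\Sigma^0_1$, and validity is $\Pi^0_1$-complete. Finally, the \LTS{} underlying any model of $\Phi_\Dom$ also satisfies $\Phi_\Dom$. Hence a computable bound on the number of states would decide the satisfiability of $\Phi_\Dom$ by a finite search.
\end{proof}

%-------------------------------------------------------------------
\section{Final remarks}\label{sec:final}

We have determined the optimal small model bounds for the two standard semantics of the global knowing how modality. We have also classified their satisfiability problems over all countable non-empty sets of actions. The completeness and NP-completeness theorems of~\cite{W15,AFSV23,ABCCDF26} hold exactly when there are at least two actions. With one action the finite model property survives, but decidability and recursive axiomatizability are lost.

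\paragraph{Future work.} By Lemma~\ref{lem:real}, Theorems~\ref{th:U} and~\ref{th:L} remain exact whenever $|\Act|>k$. For $2\le|\Act|\le k$, we have determined the optimal number of states only up to the additive term $8k+5$, and we do not know how much of it is necessary. It is also natural to ask whether the same division between one and two actions appears for other modalities, such as knowing how with intermediate constraints~\cite{LW17}. That logic contains the one over \LTS s, so it inherits undecidability with one action.

\begin{thebibliography}{99}

\bibitem{ABCCDF26}
C.~Areces, P.~Barcel\'o, V.~Cassano, P.~F. Castro, S.~Demri, and R.~Fervari.
Satisfiability for knowing how over linear plans is NP-complete.
arXiv:2605.19819, 2026.

\bibitem{ACCFS23}
C.~Areces, V.~Cassano, P.~F. Castro, R.~Fervari, and A.~R. Saravia.
How easy it is to know how: An upper bound for the satisfiability problem.
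In \emph{JELIA 2023}. arXiv:2309.17094.

\bibitem{AFSV21}
C.~Areces, R.~Fervari, A.~R. Saravia, and F.~R. Vel\'azquez-Quesada.
Uncertainty-based semantics for multi-agent knowing how logics.
In \emph{TARK 2021}. arXiv:2106.11492.

\bibitem{AFSV23}
C.~Areces, R.~Fervari, A.~R. Saravia, and F.~R. Vel\'azquez-Quesada.
Uncertainty-based knowing how logic.
arXiv:2304.01022, 2023.

\bibitem{BRV01}
P.~Blackburn, M.~de~Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{DF23}
S.~Demri and R.~Fervari.
Model-checking for ability-based logics with constrained plans.
In \emph{AAAI 2023}.

\bibitem{GT23}
R.~Greenfeld and T.~Tao.
Undecidability of translational monotilings.
arXiv:2309.09504, 2023.

\bibitem{GK72}
Yu.~Sh. Gurevich and I.~O. Koryakov.
A remark on Berger's paper on the domino problem.
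\emph{Siberian Mathematical Journal}, 13(2):319--321, 1972.

\bibitem{LW17}
Y.~Li and Y.~Wang.
Achieving while maintaining: A logic of knowing how with intermediate constraints.
In \emph{ICLA 2017}. arXiv:1610.05064.

\bibitem{SK79}
J.~Shearer and D.~J. Kleitman.
Probabilities of independent choices being ordered.
\emph{Studies in Applied Mathematics}, 60(3):271--276, 1979.

\bibitem{Sp17}
H.~Spink.
Orthogonal symmetric chain decompositions of hypercubes.
arXiv:1706.08545, 2017.

\bibitem{W15}
Y.~Wang.
A logic of knowing how.
In \emph{LORI 2015}. arXiv:1505.06651.

\bibitem{W18}
Y.~Wang.
A logic of goal-directed knowing how.
\emph{Synthese}, 195:4419--4439, 2018.

\end{thebibliography}

\end{document}
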